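\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\def\e{\varepsilon}
\def\so{{\rm so}}
\def\st{{\rm st}}
\def\eff{{\rm eff}}
\def\G{\mathbb G}
\def\V{\mathcal V}
\def\J{\mathcal J}
\def\fa{\mathfrak a}
\def\vk{\varkappa}
\def\ii{{\rm i}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Time-dispersive behaviour of critical-contrast media at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the question of how far up the spectrum a critical-contrast composite behaves as a time-dispersive medium, we give an asymptotic description of all eigenmodes of an arbitrary periodic graph with ``stiff'' and ``soft'' edges and period $\e$. In a frequency window of length of order $1/\e$, wherever it is placed, the stiff component can be replaced by a bounded number of its own Bloch modes. The error in an eigenfrequency $k$ is then $O(\min\{\e^2k,\e\})$, uniformly in the quasimomentum and the band number. This bound is sharp, and in general no model with a bounded number of hidden degrees of freedom improves on the rate $\e$ over such a window. We also estimate eigenfunctions, resolvents and waves, and extend the spectral estimates to continuous media with Lipschitz interfaces.
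\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background and the question of frequency range}

A composite of period $\e$ whose soft part has stiffness of order $\e^2$ responds to waves as if its material parameters depended on the frequency \cite{Zhikov,HL}. Cherednichenko, Ershova and Kiselev \cite{CEK} explained this effect for metric graphs periodic in one direction. Their main result \cite[Theorem 6.4]{CEK} replaces the stiff component by one hidden degree of freedom, which enters a frequency-dependent boundary condition on the soft component. It asserts an error $O(\e)$ for eigenvalues and eigenfunctions, improving to $O(\e^2)$ in one example. The frequency is confined to a fixed compact set.

The resulting dispersion law has infinitely many resonances. For a given sample $\e$ is fixed, and one would like to know how many of them the law describes correctly, and what replaces it further up. The present paper answers both questions.

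\subsection{Earlier work and the mathematical framework}

Norm-resolvent estimates of order $\e$ for continuous critical-contrast media were proved in \cite{CC} and, in great generality, in \cite{CKS}. For graphs see \cite{CK} and the recent work \cite{CS}. Estimates of order $\e^2$, with models depending on $\e$ and on the quasimomentum, were obtained in \cite{CEKN} for graphs and in \cite{CEK2,CKVZ} for partial differential equations. These are the results closest to ours. A resolvent bound of order $\e^2$ at a fixed point controls the reciprocals of the eigenvalues, so it gives an error $O(\e^2k^3)$ for a large eigenfrequency $k$. On a graph this reaches the mean level spacing at $k\sim\e^{-2/3}$, a threshold also met in moderate-contrast homogenisation \cite{CZ}. Convergent power series for Bloch eigenvalues, with a radius depending on the eigenvalue, are given in \cite{JLV}. For stiff problems in bounded domains, estimates in the low and middle frequency ranges were found in \cite{LNP}, and WKB asymptotics of high-frequency vibrations in \cite{BG}.

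We keep the viewpoint of \cite{CEK}, in which the stiff component acts only through the interface, but we expand its response in Neumann modes rather than in powers of the frequency. Such truncations are known in engineering as component mode synthesis \cite{MacNeal,Bourquin}, and a related splitting into resonant and non-resonant parts is used for quantum networks in \cite{MPP}. Our point is that the non-resonant modes can be switched off along a path of self-adjoint operators. Along this path each eigenvalue moves at a speed determined by the interface flux of its own eigenfunction, and Rellich-type identities bound that flux at every frequency.

\subsection{Results and their interpretation}

The main result is Theorem \ref{main}. It holds for every $\mathbb Z^d$-periodic graph, with no assumption on the topology of either component, and gives the error $O(\min\{\e^2k,\e\})$ throughout the spectrum. Thus every Bloch band of the stiff component carries a time-dispersive law of its own, and the familiar law belongs to the lowest band.

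For the effective problem of \cite{CEK} itself we improve the eigenvalue error from $O(\e)$ to $O(\e^2z(1+z))$, where $z=k^2$ (Section \ref{onemode}). In Section \ref{example} we show that both bounds are sharp, and that the rate $\e$ is the best possible among all models with a bounded number of hidden degrees of freedom. Section \ref{waves} treats wave propagation, and Section \ref{pde} continuous media.

\section{Periodic graph and its fibre operators}

Let $\G_\infty$ be a metric graph on which $\mathbb Z^d$ acts freely, with finitely many orbits of edges and vertices. An edge $e$ has length $\e l_e$, $0<\e\le1$, and carries the expression $-a_e^2\,d^2/dx^2$ if it is stiff, or $-\e^2a_e^2\,d^2/dx^2$ if it is soft. The numbers $l_e,a_e>0$ are periodic and independent of $\e$. Continuity and Kirchhoff conditions at the vertices define a self-adjoint operator $A^\e$.

After dilation by $1/\e$, the Floquet--Gelfand transform turns $A^\e$ into a direct integral of operators $A^\e_\tau$, $\tau\in[-\pi,\pi)^d$, in $L^2(\G)$, where $\G=\G^{\rm soft}\cup\G^{\rm stiff}$ is the quotient graph. We work with quasiperiodic functions, $u(x+n)=e^{\ii\tau\cdot n}u(x)$. For $d=1$ the operator $A^\e_\tau$ is unitarily equivalent to the operator $A^\e_t$ of \cite{CEK} with $t=\tau/\e$.

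Let $\V_\so$ and $\V_\st$ be the spaces of continuous quasiperiodic $W^{1,2}$ functions on the soft and the stiff subgraph. On $\V=\V_\so\oplus\V_\st$ consider the form
\[
\fa[u]=\fa_\so[u_\so]+\e^{-2}\fa_\st[u_\st],\qquad
\fa_{\so\,(\st)}[v]=\sum_{e\ {\rm soft\ (stiff)}}\int_0^{l_e}a_e^2|v'|^2 .
\]
The interface $\partial\G$, assumed non-empty, consists of the vertices common to both components. We fix one representative of each in $\G_\infty$ and write $\Gamma$ for the trace map from either space onto $\mathcal H=\mathbb C^{\partial\G}$. Then $A^\e_\tau$ is the operator of the form $\fa$ restricted by the condition $\Gamma u_\so=\Gamma u_\st$. Its \emph{eigenfrequencies}, that is, the square roots of its eigenvalues, are denoted by $k_1^\e\le k_2^\e\le\dots$, counting multiplicity.

\section{Resonant modes of the stiff component}

Let $L$ be the operator of the form $\fa_\st$ on $\V_\st$, which describes the stiff component with the soft one removed. It depends on $\tau$ but not on $\e$. Choose an orthonormal basis of eigenfunctions,
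\[
L\chi_j=\omega_j^2\chi_j,\qquad 0\le\omega_1\le\omega_2\le\dots,\qquad \psi_j:=\Gamma\chi_j .
\]
Functions of $L$ act on the dual space $\V_\st^*$ through this basis, and $\Gamma^*\phi=\sum_j\langle\phi,\psi_j\rangle\chi_j\in\V_\st^*$ for $\phi\in\mathcal H$.

Fix $h\in(0,1]$ and $H\ge3h$. Unless stated otherwise, the positive constants $C,c,\e_0$ depend only on the graph, $h$ and $H$.

\begin{definition}
A set $\J\subset\mathbb N$ is \emph{adapted to} $\vk_0\ge0$ if
\[
\{j:|\omega_j-\vk_0|\le3h\}\subset\J\subset\{j:|\omega_j-\vk_0|\le H\}.
\]
The associated \emph{window} is $W=\{k\ge0:|\e k-\vk_0|\le h\}$, and we put $\Lambda=1+\vk_0$.
\end{definition}

Let $P$ be the orthogonal projection onto the span of $\chi_j$, $j\in\J$, and put $P_\perp=I-P$. The \emph{effective operator} $A^\eff_\tau$ acts in $L^2(\G^{\rm soft})\oplus\ran P$. It is defined by the form $\fa$ with the constraints $u_\st\in\ran P$ and $\Gamma u_\so=\Gamma u_\st$. With $u_\st=\sum_{j\in\J}\beta_j\chi_j$, its spectral problem is the equation $-a_e^2u''=zu$ on the soft edges, with Kirchhoff conditions away from $\partial\G$ and
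\begin{equation}\label{effbc}
\Gamma u=\sum_{j\in\J}\beta_j\psi_j,\qquad
(\e^{-2}\omega_j^2-z)\beta_j=-\langle\phi,\psi_j\rangle,\quad j\in\J .
\end{equation}
Here the \emph{flux} $\phi\in\mathcal H$ lists, for each vertex of $\partial\G$, the sum of the outward co-derivatives $\pm a_e^2u'$ on the adjacent soft edges. The eigenfrequencies of $A_\tau^\eff$ are denoted by $k_n^\eff$.

Imposing Dirichlet conditions at all vertices restricts a form to a subspace of bounded codimension and decouples the edges. By the min-max principle, a unit interval therefore contains at most $C$ eigenfrequencies of $L$ or of $A_\tau^\e$. In particular $|\J|\le C$ for all $\vk_0$ and $\tau$, and the same bound on eigenfrequencies follows for $A^\eff_\tau$ by setting $u_\st=0$ as well.

If $\G^{\rm stiff}$ has $j_0$ connected components, then $\dim\ker L\le j_0$, so $\min_\tau\omega_{j_0+1}>0$. For suitable $h,H$ the set $\J=\{1,\dots,j_0\}$ is thus adapted to $\vk_0=0$ for all $\tau$. In the lowest window one hidden degree of freedom per stiff component is enough.

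\section{Removal of the non-resonant modes and the eigenvector asymptotics}\label{core}

For $\sigma\in[0,1]$ put $J_\sigma=P+\sigma P_\perp$, and let $A_\sigma$ be the self-adjoint operator in $L^2(\G)$ of the form $\fa$ on
\[
\V_\sigma=\{u\in\V:\ \Gamma u_\so=\Gamma J_\sigma u_\st\}.
\]
Then $A_1=A^\e_\tau$ and $A_0=A_\tau^\eff\oplus\e^{-2}L|_{\ran P_\perp}$.

For $u\in\dom A_\sigma$ the functional $v\mapsto\fa(u,v)-\langle A_\sigma u,v\rangle$ on $\V$ vanishes on $\V_\sigma$. Hence there is a unique $\phi_u$ such that
\begin{equation}\label{green}
\fa(u,v)-\langle A_\sigma u,v\rangle=\langle\phi_u,\Gamma v_\so-\Gamma J_\sigma v_\st\rangle,\qquad v\in\V .
\end{equation}
Taking $v_\st=0$ identifies $\phi_u$ with the flux of $u_\so$. Taking $v_\so=0$ shows that if $(A_\sigma-z)u=f$ and $\vk^2=\e^2z$, then
\begin{equation}\label{stiffeq}
(L-\vk^2)u_\st=\e^2(f_\st-J_\sigma\Gamma^*\phi_u).
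\end{equation}
With $G(\vk):=(L-\vk^2)^{-1}P_\perp$, where the inverse is taken on $\ran P_\perp$, this gives
\begin{equation}\label{perp}
P_\perp u_\st=\e^2G(\vk)(f_\st-\sigma\Gamma^*\phi_u).
\end{equation}
Subtracting two instances of \eqref{green}, we obtain for $u\in\dom A_1$ and $v\in\dom A_0$
\begin{equation}\label{green2}
\langle A_1u,v\rangle-\langle u,A_0v\rangle=\langle\Gamma P_\perp u_\st,\phi_v\rangle+\langle\phi_u,\Gamma P_\perp v_\st\rangle .
\end{equation}

The argument rests on two lemmata, proved in Appendix A.

\begin{lemma}\label{flux}
For all $\sigma\in[0,1]$, $k\ge0$ and $u\in\dom A_\sigma$ one has $\|\phi_u\|\le C\mathcal N_k(u)$, where
\[
\mathcal N_k(u)^2:=\fa[u]+k^2\|u\|^2+\|(A_\sigma-k^2)u\|^2 .
\]
In particular, $\|\phi_u\|\le Ck$ for a normalised eigenfunction with eigenfrequency $k$.
\end{lemma}

\begin{lemma}\label{nonres}
If $|\vk-\vk_0|\le2h$ and $\Re\vk\ge0$, then, as operators between the spaces $L^2(\G^{\rm stiff})$ and $\mathcal H$,
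\[
\|G(\vk)\|+\|G(\vk)\Gamma^*\|+\|\Gamma G(\vk)\|+\|\Gamma G(\vk)\Gamma^*\|\le C/\Lambda .
\]
\end{lemma}

\subsection{Eigenvalues}\label{eigs}

Let $z_n(\sigma)=k_n(\sigma)^2$ be the ordered eigenvalues of $A_\sigma$, and let $X$ be a bounded right inverse of $\Gamma$ on $\V_\so$. The map
\[
u\mapsto(u_\so+\sigma X\Gamma P_\perp u_\st,\ u_\st)
\]
is an isomorphism of $\V_0$ onto $\V_\sigma$. The pull-backs of $\fa[\cdot]+\|\cdot\|^2$ and $\|\cdot\|^2$ are represented on $\V_0$ by a positive definite operator $S_\sigma$ and a compact operator $K_\sigma$, both polynomial in $\sigma$. The numbers $(1+z_n(\sigma))^{-1}$ are the eigenvalues of $S_\sigma^{-1/2}K_\sigma S_\sigma^{-1/2}$. By Rellich's theorem \cite[Chapter VII]{Kato}, the non-zero eigenvalues and the corresponding eigenvectors of an analytic family of compact self-adjoint operators can locally be chosen analytic. So each $z_n$ is continuous and piecewise analytic.

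The Rayleigh quotient is stationary at an eigenvector. Hence, for a suitable normalised eigenfunction $u$ and $y=(X\Gamma P_\perp u_\st,0)$, the identities \eqref{green} and \eqref{perp} give
\begin{equation}\label{FH}
z_n'(\sigma)=2\Re\bigl\{\fa(u,y)-z_n\langle u,y\rangle\bigr\}
=2\Re\langle\phi_u,\Gamma P_\perp u_\st\rangle
=-2\sigma\e^2\bigl\langle\Gamma G(\e k_n)\Gamma^*\phi_u,\phi_u\bigr\rangle ,
\end{equation}
as long as $|\e k_n(\sigma)-\vk_0|\le2h$. In this range the two lemmata yield
\begin{equation}\label{ode}
|z_n'(\sigma)|\le C\e^2\Lambda^{-1}z_n(\sigma).
\end{equation}
There $\e k_n\le2\Lambda$, so $\e k_n$ changes by at most $C\e^2$, which is less than $h$ for $\e\le\e_0$. Consequently a branch with $k_n(0)\in W$ or $k_n(1)\in W$ stays in this range for all $\sigma$, and
\[
|k_n(1)-k_n(0)|\le C\e^2\Lambda^{-1}\min\{k_n(0),k_n(1)\}.
\]
The second summand of $A_0$ has no eigenfrequencies in this range, and it has exactly
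\[
n_0:=\bigl|\{j\notin\J:\ \omega_j<\vk_0\}\bigr|
\]
eigenfrequencies below it. Thus $k_n(0)=k^\eff_{n-n_0}$.

\subsection{Resolvents}

Let $k\in W$, $\zeta=k+\ii$ and $\e\le h$. For every $\omega\ge0$ one has
\begin{equation}\label{dist}
|\omega^2-\zeta^2|=|\omega-\zeta|\,|\omega+\zeta|\ge|\zeta|\ge1 .
\end{equation}
Put $u=(A_1-\zeta^2)^{-1}f$ and $v=(A_0-\bar\zeta^2)^{-1}g$. Then $|\zeta|\|u\|\le\|f\|$, whence $\fa[u]\le2\|f\|^2$ and $\|(A_1-k^2)u\|\le3\|f\|$. Lemma \ref{flux} gives $\|\phi_u\|\le C\|f\|$. By \eqref{perp} and Lemma \ref{nonres} with $\vk=\e\zeta$, we then have $\|\Gamma P_\perp u_\st\|\le C\e^2\Lambda^{-1}\|f\|$. The same bounds hold for $v$ and $g$. The left-hand side of \eqref{green2} equals $\langle f,v\rangle-\langle u,g\rangle$, so
\[
\bigl\|(A_1-\zeta^2)^{-1}-(A_0-\zeta^2)^{-1}\bigr\|\le C\e^2/\Lambda .
\]
The part of $(A_0-\zeta^2)^{-1}$ in $\ran P_\perp$ is $\e^2G(\e\zeta)$, which obeys the same bound. We may therefore replace $(A_0-\zeta^2)^{-1}$ by $R^\eff:=(A^\eff_\tau-\zeta^2)^{-1}\oplus0$.

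\subsection{Eigenfunctions}

Let $A_\tau^\e u=zu$, $\|u\|=1$, $z=k^2$ and $k\in W$. For $0<r\le1+k$, let $E$ be the spectral projection of $A^\eff_\tau$ for $(z-r,z+r)$, extended by zero to $\ran P_\perp$. The normal operator $D=(z-\zeta^2)^{-1}-R^\eff$ commutes with $E$, and $\|Du\|\le C\e^2/\Lambda$ by the previous step. On $\ran(I-E)$ the eigenvalues of $D$ are $(z-\zeta^2)^{-1}$ and numbers of the form
\[
\frac{z'-z}{(z-\zeta^2)(z'-\zeta^2)},\qquad |z'-z|\ge r .
\]
Since $|z-\zeta^2|\le2(1+k)$, all of them have modulus at least $r(1+k)^{-2}/6$. This bounds $\|u-Eu\|$. The argument also applies with the two operators interchanged.

These three steps prove the following statement.

\begin{theorem}\label{main}
There exist $C,\e_0>0$, depending only on the graph, $h$ and $H$, such that the following holds for all $\e\le\e_0$, all $\tau$, all $\vk_0\ge0$ and every $\J$ adapted to $\vk_0$.

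{\rm(i)} If $k_n^\e\in W$, or if $n>n_0$ and $k^\eff_{n-n_0}\in W$, then $n>n_0$ and
\[
\bigl|k_n^\e-k^\eff_{n-n_0}\bigr|\le C\e^2\Lambda^{-1}k_n^\e\le2C\min\{\e^2k_n^\e,\ \e\}.
\]

{\rm(ii)} For $k\in W$ and $\zeta=k+\ii$,
\[
\bigl\|(A^\e_\tau-\zeta^2)^{-1}-(A^\eff_\tau-\zeta^2)^{-1}\oplus0\bigr\|\le C\e^2\Lambda^{-1}.
\]

{\rm(iii)} Let $u$ be a normalised eigenfunction of either operator, with eigenvalue $z=k^2$, $k\in W$. Let $E$ be the spectral projection of the other operator for $(z-r,z+r)$, where $0<r\le1+k$. Then
\[
\|u-Eu\|\le C\e^2\Lambda^{-1}(1+z)/r .
\]
\end{theorem}

For $k\ge1$, part (iii) with $r$ of order $k$ says that an eigenfunction whose eigenfrequency is separated from the others by a fixed distance is approximated with the error $O(\min\{\e^2k,\e\})$. Near multiple eigenvalues one has to work with spectral projections, see Remark \ref{cluster}.

\begin{remark}\rm
The choice of modes has to depend on the window. By Dirichlet decoupling, the eigenfrequencies of $A_\tau^\e$ have asymptotic density $\pi^{-1}(\sum_{\rm soft}l_e/a_e+\e\sum_{\rm stiff}l_e/a_e)$. For any fixed finite $\J$ the second sum is missing from the density for $A_\tau^\eff$, so $k_n^\eff-k_n^\e\to\infty$ as $n\to\infty$.
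\end{remark}

\section{Frequency range of the one-mode model}\label{onemode}

We now return to the effective problem of \cite{CEK}. Let $d=1$ and let $\G^{\rm stiff}$ be connected. Define the Steklov matrix $B_0(\tau)$ by $\langle B_0\psi,\psi\rangle=\min\{\fa_\st[v]:\Gamma v=\psi\}$. Let $\mu^{(\tau)}$ be its least eigenvalue, $\psi^{(\tau)}$ a corresponding unit eigenvector, and $\breve v^{(\tau)}$ the minimiser for $\psi=\psi^{(\tau)}$. Near $\tau=0$ this eigenvalue is simple. Hence $\mu^{(\tau)}$ and $\|\breve v^{(\tau)}\|^2$ are analytic there, and by complex conjugation they are even:
\begin{equation}\label{even}
\mu^{(\tau)}=\gamma\tau^2+O(\tau^4),\qquad\|\breve v^{(\tau)}\|^2=b+O(\tau^2),\qquad b>0.
\end{equation}
The problem in \cite[Theorem 6.4]{CEK}, with the mass term read as the constant $b$ as in the example there, is obtained by replacing \eqref{effbc} with
\begin{equation}\label{cek}
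\Gamma u=\beta\widetilde\psi,\qquad(\widetilde\nu-z)\beta=-\langle\phi,\widetilde\psi\rangle,\qquad
\widetilde\psi:=\frac{\psi^{(\tau)}}{\sqrt b},\quad\widetilde\nu:=\frac{\gamma\tau^2}{b\e^2}.
\end{equation}
Denote its ordered eigenvalues by $\widetilde z_n$.

\begin{proposition}\label{cekprop}
Suppose that the stiff subgraph of $\G_\infty$ is connected, or that all its components are bounded. If $\e\le\e_0$ and $z=(k_n^\e)^2\le c\e^{-2}$, then, uniformly in $\tau$ and $n$,
\[
|z-\widetilde z_n|\le C\e^2z(1+z).
\]
\end{proposition}

The proof is in Appendix B. The hypothesis excludes, for instance, two unbounded stiff strands interchanged by the period. In that case $\mu^{(\tau)}$ also vanishes at $\tau=-\pi$, which \eqref{cek} does not register. Theorem \ref{main} needs no such hypothesis.

\section{Sharpness of the estimates in an example}\label{example}

Consider a stiff line made of two alternating edges with $l_1/a_1=l_2/a_2=1/2$ and $a_1\ne a_2$. At one vertex per period attach a soft edge $(0,1)$ with $a_e=1$ and a free end at $x=1$. Put
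\[
N(x)=\Gamma(L-x)^{-1}\Gamma^*=\sum_j\frac{|\psi_j|^2}{\omega_j^2-x}.
\]
The trace is not bounded on $L^2$, so infinitely many $\psi_j$ are non-zero and $N$ is not a rational function. On the soft edge an eigenfunction is a multiple of $\cos k(1-x)$, whose flux is $-k\sin k$. By \eqref{stiffeq}, when $\e k$ is not one of the $\omega_j$, the eigenfrequencies of $A_\tau^\e$ are the roots of
\begin{equation}\label{secular}
\cot k=\e^2kN(\e^2k^2).
\end{equation}
Those of $A_\tau^\eff$ solve the same equation with $N$ replaced by the partial sum $N_\J$ over $\J$.

Eliminating $m$ hidden degrees of freedom coupled to the soft edge at $x=0$ leads to a condition
\begin{equation}\label{pq}
q(z)u(0)=p(z)u'(0),
\end{equation}
where $p,q$ are polynomials of degree at most $m$, not both zero. We allow them to depend on $\e$ and $\tau$ in any way.

\begin{proposition}\label{sharp}
In this example the following holds for all sufficiently small $\e$.

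{\rm(a)} For $\tau=-\pi$ and any $\J$ adapted to $0$, one has $k_n^\eff-k_n^\e\ge c\e^2k_n^\e$ whenever $\e k_n^\e\le c$.

{\rm(b)} Fix $\tau$, $m$ and an open interval $I\subset(0,\infty)$. There is $c'>0$, independent of $\e,p,q$, such that some eigenfrequency of $A^\e_\tau$ in $\e^{-1}I$ is at distance at least $c'\e$ from all eigenfrequencies of the problem with the condition \eqref{pq}.

{\rm(c)} For every $k\in\pi\mathbb N$ with $\e k\le c$ there is $\tau$ for which $k$ is an eigenfrequency of $A_\tau^\e$ at distance at least $c\min\{\e^2k^3,1\}$ from all eigenfrequencies of \eqref{cek}.
\end{proposition}

\begin{proof}
(a) Here $\omega_1>0$. For $\e k\le\omega_1/2$ the functions $N$ and $N_\J$ are non-negative and non-decreasing, and they and their derivatives are bounded. Each of the two equations therefore has exactly one root in $((n-1)\pi,n\pi)$, and it lies within $O(\e)$ of the midpoint. Near the midpoint the function $\cot k-\e^2kN_\J(\e^2k^2)$ has derivative $-1+O(\e^2)$. It vanishes at $k_n^\eff$ and equals $\e^2k_n^\e(N-N_\J)$ at $k_n^\e$. Finally, $N-N_\J\ge\sum_{\omega_j>H}|\psi_j|^2\omega_j^{-2}>0$.

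(b) Since $N$ is meromorphic and not rational, the $2m+2$ functions $x^j$ and $x^jN(x)$, $0\le j\le m$, are linearly independent on every interval free of poles. So there are points $x_1,\dots,x_{2m+2}$ with $\sqrt{x_i}\in I$, none of them a pole, such that the matrix with rows
\begin{equation}\label{rows}
(1,x_i,\dots,x_i^m,\ y_i,y_ix_i,\dots,y_ix_i^m)
\end{equation}
is invertible for $y_i=N(x_i)$. It remains invertible if all $x_i,y_i$ are changed by at most some $\delta>0$.

By the intermediate value theorem, \eqref{secular} has roots $k_{(i)}=\sqrt{x_i}/\e+O(1)$, and $\cot k_{(i)}=O(\e)$. Suppose that each $k_{(i)}$ is within $c'\e$ of an eigenfrequency $k'_{(i)}$ of the model. Then
\[
x_i':=(\e k_{(i)}')^2=x_i+O(\e),\qquad y_i':=\frac{\cot k_{(i)}'}{\e^2k_{(i)}'}=N(x_i)+O(c'+\e).
\]
For small $c'$ and $\e$ the matrix \eqref{rows} built from $x_i',y_i'$ is invertible. On the other hand, \eqref{pq} gives $\e^2q(x_i'/\e^2)\,y_i'=p(x_i'/\e^2)$ for all $i$. This forces $p=q=0$, a contradiction.

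(c) The transfer matrix of the stiff line gives $\sin(\omega_1/2)=\rho|\sin(\tau/2)|$, where $\rho=2\sqrt{a_1a_2}/(a_1+a_2)<1$. Thus
\[
\omega_1=\rho|\tau|-\rho(1-\rho^2)|\tau|^3/24+O(|\tau|^5),
\]
and $\gamma/b=\rho^2$ by \eqref{close} below. Choose $\tau$ with $\omega_1(\tau)=\e k$. The function equal to $\chi_1$ on the stiff part and to $\psi_1\cos kx$ on the soft edge has zero flux, so it is an eigenfunction of $A_\tau^\e$. Moreover, $\widetilde\nu-k^2\ge c\e^2k^4$. An eigenfrequency $k'$ of \eqref{cek} with $|k'-k|\le1$ satisfies
\[
\widetilde\nu-k^2=k'^2-k^2+b^{-1}k'\tan k'=O(k|k'-k|),
\]
and the claim follows.
\end{proof}

Thus the model \eqref{cek} resolves the spectrum for $k=o(\e^{-2/3})$, and in general no further.

\begin{remark}\label{cluster}\rm
Individual eigenfunctions need not be close, even at bounded frequency. Take the stiff line with $a_e=1$ and period $1$, attach soft edges of lengths $1$ and $3$, with $a_e=1$ and free ends, at the points $0$ and $1/2$, and fix $\tau\in(0,\pi)$. The $2\times2$ matrix $B_0$ has equal diagonal and non-zero off-diagonal entries, so its eigenvectors have no zero entries. Problem \eqref{cek} has the simple eigenfrequency $\pi/2$. Its eigenfunction is independent of $\e$, with $\beta=0$ and flux $\phi_0\perp\psi^{(\tau)}$, so $\phi_0$ is an eigenvector of $B_0$.

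Suppose that eigenfunctions of $A_\tau^\e$ converge to it in $L^2$ along a sequence $\e\to0$. From their explicit form on the soft edges, $k\to\pi/2$ and $\phi\to\phi_0$. They satisfy
\[
\diag(\cot k,\cot3k)\,\phi=\e^2k\,\Gamma(L-\e^2k^2)^{-1}\Gamma^*\phi,\qquad \Gamma L^{-1}\Gamma^*=B_0^{-1}.
\]
Since $\cot3k/\cot k\to3$, the vector $\diag(1,3)\phi_0$ is parallel to $B_0^{-1}\phi_0$, and hence to $\phi_0$. This is impossible. So the eigenfunction statement of \cite[Theorem 6.4]{CEK} has to be understood in terms of spectral projections.
\end{remark}

\section{Frequency dispersion and wave propagation}\label{waves}

\subsection{The dispersion law of a window}

Away from the Dirichlet spectrum of the soft component one has $\phi=-M^{\rm soft}(z)\Gamma u$, where $M^{\rm soft}$ is the Dirichlet-to-Neumann matrix of the rescaled soft component, with the sign used in \cite{CEK}. Eliminating $u$ from \eqref{effbc} gives
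\[
\e^{-2}\omega_j(\tau)^2\beta_j=z\beta_j+\sum_{i\in\J}\bigl\langle M^{\rm soft}(z)\psi_i,\psi_j\bigr\rangle\beta_i,\qquad j\in\J .
\]
These are the Bloch waves of the stiff component alone, with $z$ replaced by a non-linear matrix function of $z$. In the example of Section \ref{example}, with $\J=\{j\}$, the law reads
\[
\e^{-2}\omega_j(\tau)^2=k^2+|\psi_j(\tau)|^2\,k\tan k .
\]

\subsection{The wave equation}

Let $\Pi=I\oplus P$ be the projection onto the space of $A_\tau^\eff$, and put
\[
\mathcal D(T)=\cos\bigl(T\sqrt{A^\e_\tau}\bigr)-\cos\bigl(T\sqrt{A^\eff_\tau}\bigr)\Pi .
\]

\begin{proposition}
If $f$ belongs to the spectral subspace of $\sqrt{A^\e_\tau}$ for $W$, then for all $T\ge0$
\begin{equation}\label{wave}
\|\mathcal D(T)f\|\le C\e^2\Lambda^{-1}(\e^{-1/2}+T)\bigl\|\sqrt{A_\tau^\e}f\bigr\|\le 2C(\e^{1/2}+\e T)\|f\| .
\end{equation}
If $\vk_0=0$, then every $f$ of finite energy satisfies $\|\mathcal D(T)f\|\le C(\e+\e^2T)\,\fa[f]^{1/2}$.
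\end{proposition}

\begin{proof}
Write $f=\sum f_nu_n$ in orthonormal eigenfunctions of $A^\e_\tau$ with eigenfrequencies $k_n\in W$. There are at most $C/\e$ terms. By \eqref{perp} and the two lemmata, $P_\perp u_{n,\st}$ and its trace $\xi_n$ have norms at most $C\e^2\Lambda^{-1}k_n$. The Cauchy--Schwarz inequality then bounds $(I-\Pi)\mathcal D(T)f$ by the first term in \eqref{wave}.

Next, let $g=\sum g_mv_m$ be a finite combination of orthonormal eigenfunctions of $A_\tau^\eff$, with arbitrary eigenfrequencies $k_m'$. By \eqref{green2}, $(k_n^2-k_m'^2)\langle u_n,v_m\rangle=\langle\xi_n,\phi_{v_m}\rangle$. Combining this with
\[
\cos Tk-\cos Tk'=(k'^2-k^2)\int_0^T\cos(sk)\,\frac{\sin((T-s)k')}{k'}\,ds,
\]
we obtain
\[
\langle\mathcal D(T)f,g\rangle=-\int_0^T\Bigl\langle\sum_nf_n\xi_n\cos(sk_n),\ \sum_mg_m\frac{\phi_{v_m}}{k_m'}\sin((T-s)k_m')\Bigr\rangle ds .
\]
Terms with $k_m'=0$ have zero flux and drop out. For the others, $\|\phi_{v_m}\|\le Ck_m'$.

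If a unit interval contains at most $C$ of the real numbers $\lambda_n$, then for any vectors $c_n$
\[
\int_0^T\Bigl\|\sum c_ne^{\ii s\lambda_n}\Bigr\|^2ds\le C(1+T)\sum\|c_n\|^2 .
\]
This is the upper Ingham inequality \cite{Ingham}. It follows by majorising the indicator function of each unit interval by a Gaussian and applying Schur's test. Using it for both sums gives \eqref{wave}.

For $\vk_0=0$, the spectral part of $f$ outside $W$ has norm at most $\e h^{-1}\fa[f]^{1/2}$, and $\|\mathcal D(T)\|\le2$. This proves the last claim.
\end{proof}

The constants do not depend on $\tau$. For a measurable choice of $P$, such as a spectral projection of $L$, this proposition and Theorem \ref{main}(ii) therefore hold on the whole of $\G_\infty$. In particular, the model of the lowest window describes all finite-energy data for times $T=o(\e^{-2})$.

\section{Continuous media}\label{pde}

Let $\mathbb R^d$ be divided into two $\mathbb Z^d$-periodic open Lipschitz sets, soft and stiff, with common boundary $\Sigma$. Neither is assumed connected. Let $\V_\so$ and $\V_\st$ be the quasiperiodic $H^1$ spaces on these sets, let $\fa_\so$ and $\fa_\st$ be the Dirichlet integrals over one period, and let $\Gamma$ be the trace map into $\mathcal H=L^2(\Sigma/\mathbb Z^d)$. The operators $A_\tau^\e$, $L$ and $A_\tau^\eff$ are defined as before, and $A_\tau^\e$ is now the fibre of the double-porosity operator.

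\begin{theorem}\label{pdethm}
Fix $h>0$ and $H\ge3$. For any $\Lambda\ge h$ let
\[
\{j:\omega_j\le3\Lambda\}\subset\J\subset\{j:\omega_j\le H\Lambda\},\qquad W=[0,\Lambda/\e].
\]
There exist $C,\e_0$, depending only on $\Sigma$, $h$ and $H$, such that for $\e\le\e_0$ and all $\tau$
\[
0\le k_n^\eff-k_n^\e\le C\e^2\Lambda^{-1}k_n^\e\qquad\text{whenever } k_n^\e\in W,
\]
and statements {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold.
\end{theorem}

The proof is in Appendix C. If the stiff set is connected modulo $\mathbb Z^d$ and $\Lambda=h$ is small, one may take $\J=\{1\}$. A single hidden mode then gives a \emph{relative} error $O(\e^2)$ for all eigenvalues up to $h^2\e^{-2}$. In contrast with graphs, $|\J|$ grows with $\Lambda$, and we do not claim that the bound or the number of modes is optimal here.

\section*{Appendix A: Proofs of Lemmata \ref{flux} and \ref{nonres}}

Let $w\in W^{2,2}(0,l)$, $\lambda\ge0$ and $F=-a^2w''-\lambda w$. The derivative of $a^2|w'|^2+\lambda|w|^2$ is $-2\Re(F\,\overline{w'})$, so
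\begin{equation}\label{rel1}
\max_{[0,l]}\bigl(a^2|w'|^2+\lambda|w|^2\bigr)\le\frac1l\int_0^l\bigl(a^2|w'|^2+\lambda|w|^2\bigr)+2\|F\|\,\|w'\| .
\end{equation}
Applying this on each soft edge with $\lambda=k^2$ proves Lemma \ref{flux}.

For Lemma \ref{nonres}, put $\eta=\vk_0+\ii$, so that $|\eta|$ is comparable to $\Lambda$, and let $w=(L-\eta^2)^{-1}\Gamma^*\phi$. Then $\fa_\st[w]-\eta^2\|w\|^2=\langle\phi,\Gamma w\rangle$. By \eqref{dist} applied to $\eta$,
\[
|\eta|\,\|w\|^2\le\|\phi\|\,\|\Gamma w\|,\qquad\fa_\st[w]\le2|\eta|\,\|\phi\|\,\|\Gamma w\| .
\]
On each stiff edge $-a_e^2w''=\eta^2w$. We apply \eqref{rel1} with $\lambda=|\eta|^2$, for which $|F|=2|\eta||w|$, and get
\[
|\eta|^2\|\Gamma w\|^2\le C\bigl(\fa_\st[w]+|\eta|^2\|w\|^2\bigr)\le C|\eta|\,\|\phi\|\,\|\Gamma w\| .
\]
Therefore
\begin{equation}\label{wbound}
\|\Gamma w\|\le\frac{C\|\phi\|}{\Lambda},\qquad
\|w\|^2=\sum_j\frac{|\langle\phi,\psi_j\rangle|^2}{|\omega_j^2-\eta^2|^2}\le\frac{C\|\phi\|^2}{\Lambda^2}.
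\end{equation}

For $j\notin\J$ one has $|\omega_j+\vk|\ge|\omega_j-\vk|\ge h$. Since $|\eta-\vk|\le3$, it follows that $|\omega_j^2-\eta^2|\le C|\omega_j^2-\vk^2|$. Together with \eqref{dist} and \eqref{wbound}, this bounds $G(\vk)$, $G(\vk)\Gamma^*$ and $\Gamma G(\vk)=(G(\bar\vk)\Gamma^*)^*$.

The series for $\Gamma G(\vk)\Gamma^*$ involves a cancellation between the modes on the two sides of the window, so we subtract the value at $\eta$. The operator $G(\vk)-(L-\eta^2)^{-1}$ has the eigenvalues
\[
d_j=\frac{\vk^2-\eta^2}{(\omega_j^2-\vk^2)(\omega_j^2-\eta^2)}\quad(j\notin\J),\qquad
d_j=-\frac1{\omega_j^2-\eta^2}\quad(j\in\J).
\]
We have $|\vk^2-\eta^2|\le C\Lambda$, and $|\omega_j^2-\eta^2|\le C\Lambda$ for $j\in\J$. So $|d_j|\le C\Lambda|\omega_j^2-\eta^2|^{-2}$ in both cases. By \eqref{wbound} and the Cauchy--Schwarz inequality,
\[
|\langle\Gamma G(\vk)\Gamma^*\phi,\phi'\rangle|\le|\langle\Gamma w,\phi'\rangle|+\sum_j|d_j|\,|\langle\phi,\psi_j\rangle|\,|\langle\phi',\psi_j\rangle|\le\frac C\Lambda\|\phi\|\,\|\phi'\| .\qquad\qed
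\]

\section*{Appendix B: Proof of Proposition \ref{cekprop}}

Take $\vk_0=0$ and $\J=\{1\}$, and put $\nu_1=\omega_1^2/\e^2$. By Theorem \ref{main}(i), it suffices to compare the one-mode problems with the data $(\psi_1,\nu_1)$ and $(\widetilde\psi,\widetilde\nu)$. If the stiff components of $\G_\infty$ are bounded, then $\mu^{(\tau)}=\omega_1=0$ for all $\tau$, and $\breve v^{(\tau)}$ is a multiple of $\chi_1$ with constant modulus. The two problems then coincide.

Suppose that the stiff subgraph is connected. Each of its points $x$ is joined to its translate by a stiff path of bounded length, so $|e^{\ii\tau}-1|\,|v(x)|\le C\fa_\st[v]^{1/2}$ for $v\in\V_\st$. Hence $\omega_1^2\ge c\tau^2$.

Let $\tau$ be small, and write $\mu=\mu^{(\tau)}$, $\breve v=\breve v^{(\tau)}$. From $L\breve v=\mu\Gamma^*\psi^{(\tau)}$ we get $P_\perp\breve v=\mu G(0)\Gamma^*\psi^{(\tau)}$. By Lemma \ref{nonres}, the norm and the trace of this function are $O(\mu)$, and its energy is $O(\mu^2)$. Choose the phase of $\chi_1$ so that $P\breve v=\alpha\chi_1$ with $\alpha\ge0$. Then, by \eqref{even},
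\[
\alpha^2=b+O(\tau^2),\qquad\psi^{(\tau)}=\alpha\psi_1+O(\tau^2),\qquad\mu=\alpha^2\omega_1^2+O(\tau^4).
\]
It follows that $\gamma>0$ and
\begin{equation}\label{close}
\|\psi_1-\widetilde\psi\|\le C\tau^2,\qquad|\nu_1-\widetilde\nu|\le C\tau^4/\e^2,\qquad\min\{\nu_1,\widetilde\nu\}\ge c\tau^2/\e^2 .
\end{equation}
For $\tau$ away from zero the first two bounds are trivial, so \eqref{close} holds for all $\tau$.

Let $(\psi,\nu)$ run linearly from $(\psi_1,\nu_1)$ to $(\widetilde\psi,\widetilde\nu)$. Consider the operator in $L^2(\G^{\rm soft})\oplus\mathbb C$ with the form $\fa_\so[u]+\nu|\beta|^2$ and the constraint $\Gamma u=\beta\psi$. We argue as in Section \ref{eigs}, with the shift $\beta X(\widetilde\psi-\psi_1)$ in place of $X\Gamma P_\perp u_\st$. For a normalised eigenvector with eigenvalue $z=k^2$ this gives
\[
z'=(\widetilde\nu-\nu_1)|\beta|^2+2\Re\bigl\langle\phi,\beta(\widetilde\psi-\psi_1)\bigr\rangle .
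\]
Here $\|\phi\|\le Ck$ by \eqref{rel1}, and $(\nu-z)\beta=-\langle\phi,\psi\rangle$ implies $\nu|\beta|\le z+Ck$. By \eqref{close},
\[
|z'|\le C\e^2\bigl(\nu^2|\beta|^2+k\nu|\beta|\bigr)\le C\e^2z(1+z).
\]
If initially $z\le2c\e^{-2}$, with $c$ and $\e$ small enough, then $z$ at most doubles along the path. Integration gives the claim. \qed

\section*{Appendix C: Proof of Theorem \ref{pdethm}}

The lower bound on $k_n^\eff$ is the min-max principle, and $n_0=0$. The rest of Section \ref{core} applies once Lemma \ref{nonres} is proved for $|\vk|\le2\Lambda$ and Lemma \ref{flux} for $\e k\le2\Lambda$. Indeed, \eqref{ode} then keeps a branch that starts in $W$ below $2\Lambda/\e$. The map $X$ is now defined on $H^{1/2}(\Sigma)$, and \eqref{green} initially defines $\phi_u$ in $H^{-1/2}(\Sigma)$.

\smallskip
{\it Non-resonant modes.} The trace inequality $\|\Gamma v\|^2\le C\|v\|\|v\|_{H^1}$ gives
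\begin{equation}\label{trace}
\|(L+\Lambda^2)^{-1/2}\Gamma^*\|\le C\Lambda^{-1/2}.
\end{equation}
For $j\notin\J$ one has $|\omega_j^2-\vk^2|\ge(\omega_j^2+\Lambda^2)/2$. Lemma \ref{nonres} follows.

\smallskip
{\it Rellich inequalities.} We use two standard facts about functions $w\in H^1$ with $\Delta w\in L^2$ on a Lipschitz domain. First, $\partial_nw\in L^2(\Sigma)$ if and only if $\Gamma w\in H^1(\Sigma)$ (Ne\v cas' theorem, \cite[Theorem 4.24]{McLean}). Second, functions with these properties can be approximated by smooth ones in all the norms just listed (\cite{CD}, see also \cite{MS}). Both facts pass to the periodic setting by a partition of unity.

Take a smooth periodic field $Y$ with $Y\cdot n\ge c$ on $\Sigma$, and let $\lambda\ge0$. Integrate the divergence of
\[
2\Re\bigl((Y\cdot\nabla\bar w)\nabla w\bigr)-Y|\nabla w|^2+\lambda Y|w|^2
\]
over one period of either component. With $\nabla_T$ denoting the tangential gradient, Young's inequality yields, for $w$ as above,
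\begin{align}
\|\partial_nw\|_\Sigma^2+\lambda\|w\|_\Sigma^2&\le C\bigl(\|\nabla_Tw\|_\Sigma^2+V_\lambda(w)\bigr),\label{R1}\\
\|\nabla_Tw\|_\Sigma^2&\le C\bigl(\|\partial_nw\|_\Sigma^2+\lambda\|w\|_\Sigma^2+V_\lambda(w)\bigr),\label{R2}
\end{align}
where $V_\lambda(w)=\|\nabla w\|^2+\lambda\|w\|^2+\|\nabla w\|\,\|\Delta w+\lambda w\|$. The constants do not depend on $\lambda$ or $\tau$. The use of such identities on both sides of an interface follows \cite{EFV,MS}.

\smallskip
{\it Regularity of the flux.} Let $u\in\dom A_\sigma$, $\phi=\phi_u$ and $g=\Gamma u_\so$. Let $M$ be the Dirichlet-to-Neumann map of $1-\Delta$ on the soft set, with the outward normal, and put $N_1=\Gamma(L+1)^{-1}\Gamma^*$. By Ne\v cas' theorem, $\phi-Mg\in L^2(\Sigma)$. Since $J_\sigma^2=\sigma^2+(1-\sigma^2)P$ and $P$ has finite rank, \eqref{stiffeq} shows that $(L+1)J_\sigma u_\st+\sigma^2\e^2\Gamma^*\phi$ is an $L^2$ function. Therefore
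\[
(I+\sigma^2\e^2N_1M)g\in H^1(\Sigma).
\]
The operator $N_1M$ is bounded uniformly in $\tau$ on $H^{1/2}(\Sigma)$ and, by \eqref{R1} and \eqref{R2}, on $H^1(\Sigma)$. For $\e\le\e_0$ the Neumann series converges in both spaces. Hence $g\in H^1(\Sigma)$ and $\phi\in L^2(\Sigma)$.

\smallskip
{\it Bound on the flux.} Let $\vk=\e k\le2\Lambda$, $f=(A_\sigma-k^2)u$ and $\mathcal N=\mathcal N_k(u)$. On the stiff set define
\[
w=\e^2G(\vk)\Gamma^*\phi,\qquad v=J_\sigma u_\st-(1-\sigma^2)w .
\]
Then $\partial_nw=\e^2\phi$ and $-\Delta w=\vk^2w-\e^2P\Gamma^*\phi$. By \eqref{trace} and the bound $\omega_j\le H\Lambda$ on $\J$,
\[
\|\nabla w\|+\Lambda\|w\|\le C\e^2\Lambda^{-1/2}\|\phi\|,\qquad
\|\Delta w\|\le C\e^2\Lambda^{1/2}\|\phi\|,\qquad
\vk\|w\|_\Sigma\le C\e^2\|\phi\| .
\]
Thus \eqref{R2} with $\lambda=0$ gives $\|\nabla_Tw\|_\Sigma\le C\e^2\|\phi\|$.

Next, \eqref{stiffeq} gives $(L-\vk^2)v=\e^2(J_\sigma f_\st-\Gamma^*\phi)$. In other words, $\partial_nv=-\e^2\phi$ and $\|\Delta v+\vk^2v\|\le\e^2\mathcal N$. As $J_\sigma$ is a contraction commuting with $L$, we also have $\|\nabla v\|+\vk\|v\|\le C(\e\mathcal N+\e^2\|\phi\|)$. By \eqref{R2} with $\lambda=\vk^2$,
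\[
\|\nabla_Tv\|_\Sigma^2\le C\bigl(\vk^2\|v\|_\Sigma^2+\e^2\mathcal N^2+\e^4\|\phi\|^2\bigr).
\]
Since $g=\Gamma v+(1-\sigma^2)\Gamma w$, these bounds combine to
\[
\|\nabla_Tg\|_\Sigma^2\le C\e^2\bigl(k^2\|g\|_\Sigma^2+\|\phi\|^2+\mathcal N^2\bigr).
\]
Finally, \eqref{R1} for $u_\so$ with $\lambda=k^2$ reads
\[
\|\phi\|^2+k^2\|g\|_\Sigma^2\le C\bigl(\|\nabla_Tg\|_\Sigma^2+\mathcal N^2\bigr).
\]
For $\e\le\e_0$ the tangential term is absorbed, and $\|\phi\|\le C\mathcal N$. \qed

\end{document}
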